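\documentclass[11pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\setlist{topsep=2pt,itemsep=0pt,parsep=0pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}

\newcommand{\Barn}{\mathcal{B}}
\newcommand{\Tri}{\mathcal{T}}

\newcommand{\cubepic}[2]{%
\begin{tikzpicture}[scale=1.05]
  \foreach \n/\x/\y in {1/0/3,2/3/3,3/3/0,4/0/0,5/1/2,6/2/2,7/2/1,8/1/1}
    {\coordinate (v\n) at (\x,\y);}
  \foreach \p/\q in {#1}
    {\draw[black!18,line width=21pt,line cap=round] (v\p)--(v\q);}
  \foreach \p/\q in {1/2,2/3,3/4,4/1,5/6,6/7,7/8,8/5,1/5,2/6,3/7,4/8}
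    {\draw[thick] (v\p)--(v\q);}
  \foreach \p/\q in {#2}
    {\draw[red,line width=2.4pt] (v\p)--(v\q);}
  \foreach \n in {1,...,8}
    {\node[draw,circle,fill=white,inner sep=1.5pt,font=\footnotesize] at (v\n) {$\n$};}
\end{tikzpicture}}

\title{Pfaffian Graphs and Barnette's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subtitle{A short proof of the equivalence}

\begin{document}
\maketitle

\begin{abstract}
Gorsky, Steiner, and Wiederrecht proved that Barnette's Conjecture is equivalent to the Hamiltonicity of all cubic, 3-connected, Pfaffian, bipartite graphs, and to four further statements about braces and prescribed paths.
We give a short proof of the equivalence of all six statements.

The original proof relies on reductions due to Kelmans and Hertel.
We replace all of them by one operation, applied twice to the cube, and we shorten the arguments that glue Hamiltonian cycles together.
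Like the original, our proof uses the known structure of Pfaffian braces, but it quotes no result about Hamiltonian cycles.
\end{abstract}

\section{Introduction}\label{sec:intro}

Neither planarity nor bipartiteness forces a cubic, 3-connected graph to be Hamiltonian.
Tutte \cite{Tut46} found the first planar counterexample and Horton (see \cite{BM76}) the first bipartite one.
In 1969, Barnette suggested that the two conditions suffice together.
We write $\Barn$ for the class of graphs that are cubic, 3-connected, planar, and bipartite.

\begin{conjecture}[Barnette \cite{Bar69}]\label{con:barnette}
Every member of $\Barn$ has a Hamiltonian cycle.
\end{conjecture}

Gorsky, Steiner, and Wiederrecht showed that the conjecture is equivalent both to its restriction to braces and to its extension to Pfaffian graphs (see Section~\ref{sec:prelim} for these notions).
A graph is \emph{$P_4$-Hamiltonian} if each of its paths on four vertices lies on a Hamiltonian cycle.

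\begin{theorem}[Gorsky, Steiner, and Wiederrecht {\cite[Theorem 4.16]{GSW23}}]\label{thm:main}
Each of these statements implies all the others.
\begin{enumerate}[label=\textup{(\roman*)}]
  \item Every graph in $\Barn$ is Hamiltonian.
  \item Every brace in $\Barn$ is Hamiltonian.
  \item Every brace in $\Barn$ is $P_4$-Hamiltonian.
  \item Every cubic, Pfaffian brace is $P_4$-Hamiltonian.
  \item Every cubic, 3-connected, Pfaffian, bipartite graph is $P_4$-Hamiltonian.
  \item Every cubic, 3-connected, Pfaffian, bipartite graph is Hamiltonian.
\end{enumerate}
\end{theorem}

A proof of Conjecture~\ref{con:barnette} was recently given by OpenAI \cite{Ope26}; see also the exposition by Li \cite{Li26}.
That argument takes place in the plane, and \cite{Ope26} obtains (v) by quoting Theorem~\ref{thm:main}, for which we know of no earlier proof besides the original one.
We give a simpler proof, which makes no use of \cite{Ope26}.

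The main change is in the passage from (ii) to (iii).
In \cite{GSW23} it goes through (i) and rests on three outside results: Kelmans' reduction of the conjecture to cyclically 4-connected graphs \cite{Kel94}, an extendability theorem of Holton and Plummer \cite{HP91}, and Hertel's strengthening of the conjecture to $P_4$-Hamiltonicity \cite{Her05}.
Kelmans' arguments, as explained by Alt et al.\ \cite{APSW16}, cut two edges of a face and assemble the resulting pieces in several ways, which are verified by case analysis.
We instead delete the two inner vertices of a path and put what remains in the place of an edge of the cube.
This operation never leaves the class of cubic, planar braces.
Two insertions turn a path that lies on no Hamiltonian cycle into an edge that lies on all of them, and three insertions turn such an edge into a non-Hamiltonian graph.
The only cycles we have to list are the two Hamiltonian cycles of the cube that miss a given edge.

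The ingredients of this construction are classical.
Deleting two adjacent vertices to get a piece with four loose edges is familiar from Isaacs' dot product \cite{Isa75}, Kelmans also controls his pieces by counting colours, and making three forced edges meet is Tutte's idea \cite{Tut46}.
From (iii) to (v) we follow the plan of \cite{GSW23}, which is to carry $P_4$-Hamiltonicity through trisums and tight cuts.
Here our contribution is a short argument for each of the two steps.

Section~\ref{sec:prelim} collects the background from Matching Theory.
We treat planar braces in Section~\ref{sec:planar}, complete the proof in Section~\ref{sec:pfaffian}, and close with some remarks in Section~\ref{sec:discussion}.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple.
For a non-empty set $X \subsetneq V(G)$, the \emph{cut} $\partial(X)$ consists of the edges between the \emph{shores} $X$ and $\overline{X} = V(G) \setminus X$.
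It is \emph{non-trivial} if both shores have at least two vertices, and \emph{tight} if every perfect matching has exactly one edge in it.
Its two \emph{contractions} arise by shrinking one shore to a vertex.
Recall that a cubic graph is 3-connected exactly when all its cuts have at least three edges.
In a cubic graph, every path on fewer than four vertices extends to one on four vertices, so $P_4$-Hamiltonicity applies to these shorter paths too.

A connected graph is \emph{matching covered} if each edge lies in a perfect matching.
A \emph{brace} is either $C_4$ or a connected, bipartite graph on at least six vertices in which each matching of at most two edges extends to a perfect matching.
A graph $G$ is \emph{Pfaffian} if it can be oriented so that every even cycle $C$ for which $G - V(C)$ has a perfect matching has an odd number of edges pointing each way around.
We need the following results, all of which also underlie the proof in \cite{GSW23}.

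\begin{theorem}[Lov\'asz \cite{Lov87}, Plummer \cite{Plu80}]\label{thm:brace}
A bipartite, matching covered graph on at least four vertices is a brace if and only if it has no non-trivial tight cut.
Every brace other than $C_4$ is 3-connected.
\end{theorem}

In particular, the braces in $\Barn$ are just the cubic, planar braces.

\begin{theorem}[Kasteleyn \cite{Kas67}]\label{thm:kasteleyn}
Every planar graph is Pfaffian.
\end{theorem}

\begin{theorem}[Vazirani and Yannakakis \cite{VY89}, Little and Rendl \cite{LR91}]\label{thm:contraction}
Both contractions of a tight cut in a Pfaffian, matching covered graph are Pfaffian.
\end{theorem}

Suppose that any two of the bipartite graphs $G_1, G_2, G_3$ intersect in the same 4-cycle $C$, and that each has a vertex outside $C$.
A \emph{trisum} of these graphs is obtained from their union by deleting some, possibly none, of the edges of $C$.
The \emph{Heawood graph} is the incidence graph of the Fano plane.

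\begin{theorem}[McCuaig \cite{McC04}, Robertson, Seymour, and Thomas {\cite[Section 6]{RST99}}]\label{thm:structure}
Every Pfaffian brace other than the Heawood graph can be built from planar braces by repeatedly taking trisums.
\end{theorem}

We also use a simple count.
Let $G$ have colour classes $A$ and $B$, and let $F$ be a $k$-regular spanning subgraph of $G$.
If $\alpha$ edges of $F$ leave $X$ from $X \cap A$ and $\beta$ edges of $F$ leave $X$ from $X \cap B$, then summing degrees gives
\begin{equation}\label{eq:count}
  \alpha - \beta = k \, \bigl( |X \cap A| - |X \cap B| \bigr).
\end{equation}
The next lemma is well known; compare \cite{McC00,HP91}.

\begin{lemma}\label{lem:cuts}
Let $G$ be a cubic, bipartite graph.
Every cut with three edges is tight, and the ends of its edges in either shore have a common colour.
Moreover, $G$ is a brace if and only if every non-trivial cut has at least four edges.
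\end{lemma}
\begin{proof}
Let $|\partial(X)| = 3$ and apply \eqref{eq:count} with $F = G$.
Then $\alpha + \beta = 3$ and $3$ divides $\alpha - \beta$, so without loss of generality $\beta = 0$ and $|X \cap A| - |X \cap B| = 1$.
Now \eqref{eq:count} with $k = 1$ shows that the cut is tight.

Either side of the claimed equivalence makes $G$ 3-connected.
By K\H{o}nig's edge-colouring theorem, $E(G)$ splits into three perfect matchings.
Hence $G$ is matching covered and its tight cuts are exactly its cuts with three edges, so Theorem~\ref{thm:brace} applies.
\end{proof}

\section{Hamiltonicity in cubic, planar braces}\label{sec:planar}

Let $G$ be a cubic, planar brace, drawn on the sphere, and let $P = abcd$ be a path in $G$.
Let $a'$ be the third neighbour of $b$, let $d'$ be the third neighbour of $c$, and put $Q = G - \{b,c\}$.
The vertices $a, a'$ have one colour and $d, d'$ have the other, so all four are distinct.
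Up to reversal, the edges leading to them leave a small disc around $bc$ in the cyclic order $a, a', d', d$ if $P$ lies on the boundary of a face, and in the order $a, a', d, d'$ otherwise.
We say that the \emph{type} of $P$ is \emph{facial} in the first case and \emph{zigzag} in the second.

Let $K$ be another cubic, planar brace, drawn on the sphere, and let $R = wxyz$ be a path in $K$ of the same type as $P$.
To \emph{insert $Q$ along $R$}, replace $x$, $y$, and the edge $xy$ by a copy of $Q$, and reattach the four loose edges as follows:
\begin{itemize}
  \item the edge $wx$ now ends at $a$, and the other loose edge at $x$ ends at $a'$;
  \item the edge $yz$ now ends at $d$, and the other loose edge at $y$ ends at $d'$.
\end{itemize}
Reattached edges keep their names.

\begin{lemma}\label{lem:insert}
Inserting $Q$ along $R$ yields a cubic, planar brace $S$.
It has a drawing that agrees with that of $K$ outside a small disc around $xy$.
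\end{lemma}
\begin{proof}
The graph $S$ is simple and cubic.
It is bipartite, since we may colour $Q$ so that $a, a'$ get the colour of $x$ and $d, d'$ get the colour of $y$.
Removing a small disc around $bc$ from the drawing of $G$ leaves $Q$ drawn in a disc, with four edges running to the boundary.
As $P$ and $R$ have the same type, this disc or its mirror image fits in the place of a small disc around $xy$.

Next, split $V(Q)$ into non-empty sets $Y$ and $Z$, and let $m$ be the number of edges between them.
One of the two sets has at least two vertices, so Lemma~\ref{lem:cuts} gives
\[ 2m + 4 = |\partial_G(Y)| + |\partial_G(Z)| \geq 3 + 4 . \]
Thus $m \geq 2$, and the same holds for $Q' = K - \{x,y\}$.
A cut of $S$ that splits both $Q$ and $Q'$ therefore has at least four edges.
Any other non-trivial cut of $S$ has a shore inside $Q$ or inside $Q'$, and so has the size of a non-trivial cut of $G$ or of $K$.
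By Lemma~\ref{lem:cuts}, $S$ is a brace.
\end{proof}

A path on four vertices whose middle edge is disjoint from $xy$ survives the insertion and keeps its type.
We can therefore insert copies of $Q$, one after the other, along several paths of the type of $P$ whose middle edges are pairwise disjoint.
The result is again a cubic, planar brace.

\begin{lemma}\label{lem:pass}
Let $H$ be a Hamiltonian cycle of a graph obtained in this way.
If $H$ misses one of the four edges leaving a copy of $Q$, then $H$ meets this copy in a Hamiltonian path of $Q$ from $\{a,a'\}$ to $\{d,d'\}$.
\end{lemma}
\begin{proof}
The colour classes of $Q$ have equal size.
By \eqref{eq:count}, the cycle $H$ leaves the copy by equally many edges at $\{a,a'\}$ and at $\{d,d'\}$.
This number is not $0$, as $H$ is Hamiltonian, and it is not $2$ by assumption.
So it is $1$.
\end{proof}

\begin{figure}[ht]
\centering
\cubepic{1/2,5/8}{1/5}
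\hspace{2cm}
\cubepic{2/3,4/8,5/6}{1/2,1/4,1/5}
\caption{The two steps in the proof of Theorem~\ref{thm:planar}.
Each shaded edge is replaced by an insertion, after which every Hamiltonian cycle has to use the thick red edges.}
\label{fig:cube}
\end{figure}

\begin{theorem}\label{thm:planar}
If some cubic, planar brace is not $P_4$-Hamiltonian, then some cubic, planar brace is not Hamiltonian.
\end{theorem}
\begin{proof}
Let $G$, $P$, and $Q$ be as above, with $P$ on no Hamiltonian cycle of $G$.
Then $Q$ has no Hamiltonian path from $a$ to $d$.
Label the cube so that it consists of the 4-cycles $1234$ and $5678$ and the edges $15, 26, 37, 48$, as in Figure~\ref{fig:cube}.

\emph{Step 1: Forcing one edge.}
The edge $f = 15$ lies in three perfect matchings of the cube.
The complement of one of them is a pair of 4-cycles.
The complements of the other two are
\[ H_1 = 1\,2\,3\,7\,6\,5\,8\,4\,1 \qquad \text{and} \qquad H_2 = 1\,2\,6\,5\,8\,7\,3\,4\,1 , \]
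so these are the only Hamiltonian cycles of the cube that miss $f$.
Choose paths $R_1 \subseteq H_1$ and $R_2 \subseteq H_2$ of the same type as $P$ by setting
\[
(R_1, R_2) =
\begin{cases}
  (4123,\ 6587) & \text{if $P$ is facial,} \\
  (6584,\ 4126) & \text{if $P$ is zigzag.}
\end{cases}
\]
Either way, the middle edges are $12$ and $58$.
Insert a copy of $Q$ along each of the two paths and call the result $S$.
In $S$, the edge $f$ joins the two copies.

Suppose that a Hamiltonian cycle $H$ of $S$ misses $f$.
Then Lemma~\ref{lem:pass} applies to both copies.
Replacing the two paths it provides by the edges $12$ and $58$ turns $H$ into a Hamiltonian cycle of the cube that misses $f$, say $H_j$.
Since $R_j \subseteq H_j$, the cycle $H$ uses the first and the last edge of $R_j$.
Its path through the corresponding copy of $Q$ thus runs from $a$ to $d$, which is impossible.
Hence every Hamiltonian cycle of $S$ contains $f$.

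\emph{Step 2: Forcing three edges at a vertex.}
Start again with $S$ in the role of $G$.
That is, let $P = abcd$ now be a facial path of $S$ with $ab = f$, and let $Q = S - \{b,c\}$.
Insert copies of $Q$ into a new cube along the facial paths $1234$, $1485$, and $1562$, whose middle edges are pairwise disjoint.

A Hamiltonian cycle of the resulting brace would miss an edge at the vertex $1$.
This is the first edge of one of the three paths, so it is attached at $a$ to a copy of $Q$.
By Lemma~\ref{lem:pass}, $Q$ then has a Hamiltonian path from $a'$ to $\{d,d'\}$.
Closing this path through $c$ and $b$ gives a Hamiltonian cycle of $S$ that misses $ab = f$, contrary to Step~1.
\end{proof}

\section{Hamiltonicity under trisums and tight cuts}\label{sec:pfaffian}

The first lemma appears in \cite{GSW23} for Pfaffian braces.
Our proof needs neither of these two hypotheses.

\begin{lemma}\label{lem:trisum}
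Let $G$ be the trisum of cubic, bipartite, $P_4$-Hamiltonian graphs $G_1, G_2, G_3$ in which all edges of the common 4-cycle $C$ are deleted.
Then $G$ is $P_4$-Hamiltonian.
\end{lemma}
\begin{proof}
In $G_i$, each vertex of $C$ has exactly one edge leaving $V(C)$, which we call its \emph{spoke} in $G_i$.
Let $e$ be an edge of $C$ and $\bar{e}$ the opposite edge.
Each $G_i$ contains the following two objects.
\begin{itemize}
  \item A \emph{detour} for $e$: a path between the ends of $e$ whose set of inner vertices is $V(G_i) \setminus V(C)$.
  Any Hamiltonian cycle through the path $C - e$ contains one.
  \item A \emph{frame} for $e$: a Hamiltonian cycle whose edges on $C$ are exactly $e$ and $\bar{e}$.
  Any Hamiltonian cycle through $e$ and the two spokes at its ends is one, since it misses both edges of $C$ adjacent to $e$.
\end{itemize}
If we take a frame in one of the three graphs and replace $e$ and $\bar{e}$ by detours in the other two, one in each, we obtain a Hamiltonian cycle of $G$.

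Let $P$ be a path on four vertices in $G$.
As $V(C)$ is independent in $G$, at most one inner vertex of $P$ lies on $C$.
After renumbering, either $P \subseteq G_1$, or $P$ consists of a path in $G_1$ ending at some $u \in V(C)$ and the spoke of $u$ in $G_2$.
Take a Hamiltonian cycle $H$ of $G_1$ through the edges of $P$ in $G_1$.
It uses an edge of $C$ at each vertex of $C$ but does not contain $C$.
So it uses either two opposite edges of $C$ or three edges of $C$.

In the first case, $H$ is a frame.
Call its edges on $C$ $e$ and $\bar{e}$, with $u \in e$ if $u$ is defined.
Replace $e$ by a detour in $G_2$ and $\bar{e}$ by a detour in $G_3$.

In the second case, the edges of $H$ outside $C$ form a detour for the unused edge $e$ of $C$.
If $u$ is defined, then $u \in e$, because $H$ contains the spoke of $u$.
Take a frame for $e$ in $G_2$, and replace $e$ by this detour and $\bar{e}$ by a detour in $G_3$.

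In both cases the new cycle contains $E(H) \setminus E(C)$ and the spokes in $G_2$ of both ends of $e$.
Hence it contains $P$.
\end{proof}

\begin{observation}\label{obs:heawood}
The Heawood graph is $P_4$-Hamiltonian.
\end{observation}
\begin{proof}
Present the Fano plane with point set $\mathbb{Z}_7$ and lines $L_i = \{i, i+1, i+3\}$.
Then $0\,L_0\,1\,L_1 \cdots 6\,L_6\,0$ is a Hamiltonian cycle.
Every path on four vertices consists of a point $p$, the line $pq$, the point $q$, and the line $qr$, for some non-collinear points $p,q,r$.
Such triples are the ordered bases of $\mathbb{F}_2^3$, on which $\mathrm{GL}_3(\mathbb{F}_2)$ acts transitively.
So an automorphism moves any such path onto the cycle.
\end{proof}

The degree count in the next proof is the one used in \cite{GSW23}; see also Ye and Zhang \cite[Theorem 3.1]{YZ09}.

\begin{corollary}\label{cor:braces}
If all cubic, planar braces are $P_4$-Hamiltonian, then so are all cubic, Pfaffian braces.
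\end{corollary}
\begin{proof}
Let $\Tri$ be the class of graphs built by trisums from planar braces other than $C_4$, which is too small to be a summand.
Every graph in $\Tri$ has minimum degree at least three.
Indeed, this holds for the planar braces by Theorem~\ref{thm:brace}.
In a trisum of graphs of minimum degree at least three, the vertices outside $C$ keep their degrees, and each vertex of $C$ receives an edge outside $E(C)$ from each summand.
The same count shows that if such a trisum is cubic, then its summands are cubic and all edges of $C$ were deleted.
By induction and Lemma~\ref{lem:trisum}, every cubic graph in $\Tri$ is $P_4$-Hamiltonian.
Theorem~\ref{thm:structure} and Observation~\ref{obs:heawood} complete the proof.
\end{proof}

It remains to glue along cuts.
The first assertion below is due to McCuaig \cite{McC00} and the second to Gorsky et al.\ \cite{GSW23}.

\begin{lemma}\label{lem:threecut}
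Let $\partial(X)$ be a non-trivial cut with three edges in a cubic, 3-connected, bipartite graph $G$.
Then both contractions are cubic, 3-connected, and bipartite.
If both are $P_4$-Hamiltonian, then so is $G$.
\end{lemma}
\begin{proof}
No vertex meets two edges of the cut, since moving it to the other shore would give a cut with at most two edges.
So the contractions are simple and cubic, and we identify their edges with edges of $G$.
They are bipartite by Lemma~\ref{lem:cuts}, and 3-connected because their cuts are cuts of $G$.

Let $P$ be a path on four vertices in $G$.
The cut edges are disjoint and their ends in a shore have one colour, so $P$ contains at most one of them.
By symmetry we may thus assume that at most one edge of $P$ lies inside $\overline{X}$.
If there is such an edge $g$, then it is adjacent to a cut edge of $P$.
In the contraction that keeps $X$, take a Hamiltonian cycle through all edges of $P$ other than $g$.
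It uses exactly two cut edges.
In the other contraction these two edges, together with $g$ if it exists, form a path on at most four vertices.
Take a Hamiltonian cycle through this path.
The two cycles agree on the cut, so their edges form a Hamiltonian cycle of $G$ containing $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Statement (ii) is a special case of (i).
Theorem~\ref{thm:planar} shows that (ii) implies (iii), and Corollary~\ref{cor:braces} that (iii) implies (iv).

We deduce (v) from (iv) by induction on the number of vertices.
A graph as in (v) that is not a brace has a non-trivial tight cut with three edges, by Lemma~\ref{lem:cuts}.
Its contractions are smaller graphs as in (v), by Lemma~\ref{lem:threecut} and Theorem~\ref{thm:contraction}.
They are therefore $P_4$-Hamiltonian, and by Lemma~\ref{lem:threecut} so is the graph itself.

Finally, (v) clearly implies (vi), and (vi) implies (i) by Theorem~\ref{thm:kasteleyn}.
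\end{proof}

\section{Discussion}\label{sec:discussion}

Gorsky et al.\ also show that three further properties hold for a cubic, 3-connected, bipartite graph exactly when they hold for both contractions of a non-trivial tight cut.
These ask for a Hamiltonian cycle missing any given edge, for one through any given path on three vertices (in a cubic graph this is the same demand), and for one missing any given edge while using any other given edge.
Theorem~\ref{thm:main} does not need them, but they follow by the method of Lemma~\ref{lem:threecut}.
The Hamiltonian cycles of the graph are precisely the unions of Hamiltonian cycles of the two contractions that miss the same cut edge, so each property passes to the contractions.
For the converse, first choose a cycle in a contraction that contains the forbidden edge, and then one in the other contraction that misses the same cut edge.
A required edge is prescribed in the first choice if it belongs to the first contraction, and in the second choice otherwise.

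The one deep result on which our proof still depends is Theorem~\ref{thm:structure}.
It is used once, in Corollary~\ref{cor:braces}, in the same role as in \cite{GSW23}, and we have not been able to dispense with it.
By \cite{Ope26}, all six statements of Theorem~\ref{thm:main} are true, so one may hope for an argument that works with the orientation itself.

\begin{question}
Can the Hamiltonicity of cubic, 3-connected, Pfaffian, bipartite graphs be derived directly from a Pfaffian orientation, without decomposing the graph into planar pieces?
\end{question}

\end{document}
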